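\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The number of lattice point configurations in a smooth oval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a planar convex body with smooth boundary of positive curvature. We prove that, up to integer translations, the translates of $r\Omega$ cut out
\[
|\Omega-\Omega|\,r^{2}+O(r^{3/2+\e})
\]
different subsets of $\Z^2$, and that the exponent $3/2$ is best possible. Huxley and \v{Z}uni\'c obtained the main term for the disc, and for other ovals under the assumption that no translate has three integer points on its boundary. We also prove that the homothetic copies of $\Omega$ cut out $N^2+O(N^{7/4+\e})$ sets with at most $N$ points.
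\end{abstract}

\maketitle

\section{Introduction}

The configuration of integer points in a domain $\Omega\subset\R^2$, dilated by $r>0$ and translated by $x$, is the finite set
\[
J(r,x)=\Z^2\cap(r\Omega-x).
\]
Two configurations are identified when they differ by an integer translation. Throughout the paper $\Omega$ is a \emph{smooth oval}: a compact convex set with $C^\infty$ boundary of everywhere positive curvature. Its area is $|\Omega|$ and its difference body is $\Omega-\Omega$.

Let $K(r)$ be the number of configurations obtained when $r$ is fixed and $x$ varies. M.N.Huxley and J.\v{Z}uni\'c \cite{HZ1} showed that $K(r)\sim|\Omega-\Omega|r^2$ under the \emph{Triangle Condition} that no translate of $r\partial\Omega$ contains three integer points. They could dispense with this condition for the disc, but for a general oval their unconditional lower bound is not of the right order of magnitude. Our first result removes the condition.

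\begin{theorem}\label{T1}
(1) For every smooth oval and every $\e>0$ there exists $C$ such that, for every $r\ge1$,
\[
|\Omega-\Omega|r^2-Cr^{3/2+\e}\le K(r)\le|\Omega-\Omega|r^2+Cr .
\]
(2) If $\partial\Omega$ contains the arc $\{(y,y^2):|y|\le1\}$, there exists $c>0$ such that, for every large perfect square $r$,
\[
K(r)\le|\Omega-\Omega|r^2-cr^{3/2}.
\]
\end{theorem}

An upper bound of the type in (1) is already in \cite{HZ1}. The new statements are the lower bound and its sharpness.

Now let both $r$ and $x$ vary. Let $L(N)$ be the number of configurations with exactly $N$ points, and let $M(N)=L(1)+\dots+L(N)$. By \cite{HZ2},
\begin{equation}\label{HZ}
L(N)\le 2N-1,\qquad M(N)\le N^2,
\end{equation}
with equality under the \emph{Quadrangle Condition} that no curve $r\partial\Omega-x$ contains four integer points. Asymptotically this condition is also unnecessary.

\begin{theorem}\label{T2}
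For every smooth oval and every $\e>0$,
\[
M(N)=N^2+O(N^{7/4+\e}).
\]
\end{theorem}

\begin{corollary}\label{C}
If $0<\delta<1/4$, then $2N-N^{1-\delta}\le L(N)\le 2N-1$ for all but $O(X^{3/4+\delta+\e})$ integers $N\le X$.
\end{corollary}

Both theorems follow from the fact that the two conditions are seldom violated. Write $m(\Gamma)$ for the number of integer points on a curve $\Gamma$.

\begin{theorem}\label{T3}
Let $\Omega$ be a smooth oval, $\e>0$ and $r\ge1$, and count curves modulo integer translations.

\noindent(1) If $\Gamma$ runs over the translates of $r\partial\Omega$, then
\[
\sum_{m(\Gamma)\ge3}\binom{m(\Gamma)}{2}\le C(\Omega,\e)\,r^{3/2+\e}.
\]
(2) If $\Gamma$ runs over the translates of all the curves $\rho r\partial\Omega$ with $0<\rho\le1$, then
\[
\sum_{m(\Gamma)\ge4}\binom{m(\Gamma)}{3}\le C(\Omega,\e)\,r^{7/2+\e}.
\]
\end{theorem}

Without the restrictions on $m(\Gamma)$, these sums have order $r^2$ and $r^4$.

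\section{Previous results}

We recall the work closest to our theorems and the origin of the methods.

D.G.Kendall \cite{Ke} studied the cardinality of $J(r,x)$ as a periodic function of $x$. The configurations correspond roughly to the regions into which the discontinuities of this function divide the torus. For the unit disc, M.N.Huxley and J.\v{Z}uni\'c \cite{HZ0} proved
\[
K(r)=4\pi r^2+O(r^{339/208+\e}).
\]
They controlled circles through three integer points by means of norms of Gaussian integers, a tool which is special to the circle. The general ovals of \cite{HZ1} and \cite{HZ2} have been discussed above. M.N.Huxley and S.V.Konyagin \cite{HK} showed that the number of cyclic integer quadrilaterals with radius at most $r$ has order $r^3$. For the circle this is stronger than Theorem \ref{T3}(2).

Our main tool is the determinant method of E.Bombieri and J.Pila \cite{BP}, who proved for smooth strictly convex curves that
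\[
m(r\partial\Omega)\le Cr^{1/2+\e}.
\]
J.Pila and A.J.Wilkie \cite{PW} showed that most rational points of a definable set lie in its algebraic part. We use this principle for a smooth hypersurface, which becomes analytic over A.Robinson's field of asymptotic numbers \cite{LR}. The estimate of interpolation determinants through a finite projection, in Lemma \ref{det}, follows the approach of G.Binyamini and D.Novikov \cite{BN}. See \cite{BK} for a rigid analytic counting theorem.

Here are some examples.

\begin{example}
If $\Omega$ is centrally symmetric, then $K(r)=4|\Omega|r^2+O(r^{3/2+\e})$. This covers all ellipses, and for the disc it improves the exponent $339/208$.
\end{example}

\begin{example}
Every nondegenerate triangle is inscribed in a homothetic copy of a smooth oval. Hence every smooth oval violates the Triangle Condition for some arbitrarily large $r$. If $\Omega$ is symmetric about a coordinate axis, isosceles trapezia violate the Quadrangle Condition.
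\end{example}

\section{Proofs of theorems and corollaries}

We first prove Theorem \ref{T3}, through a series of lemmas. Write $a\wedge b$ for the determinant of two plane vectors. Let $\gamma(t)$ be the point of $\partial\Omega$ with outer normal $\nu(t)=(\cos t,\sin t)$. Then $\gamma'=R\nu'$, where $R>0$ is the radius of curvature, and $g=\gamma\cdot\nu$ is the support function.

\begin{lemma}\label{geo}
(1) Two distinct curves of the form $r\partial\Omega-x$ have at most two common points, and only one if they are tangent.

\noindent(2) A nonzero interior point of $\Omega-\Omega$ has exactly two representations $\gamma(t_2)-\gamma(t_1)$, and a boundary point has one. The Jacobian of this map has modulus $R(t_1)R(t_2)|\sin(t_2-t_1)|$.

\noindent(3) For $0<\rho\le1$ and distinct $t_1,t_2,t_3$, the map
\[
(t_1,t_2,t_3,\rho)\mapsto\rho\big(\gamma(t_2)-\gamma(t_1),\gamma(t_3)-\gamma(t_1)\big)
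\]
is injective. Its Jacobian has modulus at least $c\rho^3\prod_{i<j}|\sin(t_i-t_j)|$, and its image has volume $6|\Omega|^2$.
\end{lemma}

\begin{proof}
Parts (1) and (2) are classical consequences of strict convexity, and (1) gives the injectivity in (3). The Jacobian in (3) is $\pm\rho^3R(t_1)R(t_2)R(t_3)\Delta$, where $\Delta$ is the determinant with rows $(\nu(t_i),g(t_i))$. It is not zero, since three tangents of an oval have no common point in the projective plane. Support functions of smooth ovals form a convex set, so the sign of $\Delta$ does not depend on the oval. If $0<c<\min R$, then $g-c$ is such a support function. Hence
\[
|\Delta|\ge c\,|\det(\nu(t_i),1)|=4c\prod_{i<j}\Big|\sin\frac{t_i-t_j}{2}\Big| .
\]
Finally put $w(t)=\int_0^t(\gamma',\gamma\wedge\gamma')$, so that $w(2\pi)=(0,0,2|\Omega|)$. Integrating first in $t_1$ and $t_3$,
\[
\int_{t_1<t_2<t_3}\det\big(w'(t_1),w'(t_2),w'(t_3)\big)=\int_0^{2\pi}\det\big(w(t),w'(t),w(2\pi)\big)\,dt=4|\Omega|^2 .
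\]
The six orderings and the integral of $\rho^3$ give the volume $6|\Omega|^2$.
\end{proof}

We treat the two parts of Theorem \ref{T3} together. Put $k=3$ in part (1) and $k=4$ in part (2), and let
\[
n=2k-2,\qquad \theta=n-5/2 .
\]
We identify $k$-tuples of points modulo translations with $n$-dimensional vectors, through $(p_2-p_1,\dots,p_k-p_1)$. Let $\pi_i$ be the projection to dimension $n-2$ which forgets $p_i$. The parameter $s$ stands for $(t_1,t_2,t_3)$ if $k=3$, in which case $\rho=1$, and for $(t_1,\dots,t_4,\rho)$ if $k=4$. In both cases it has $n-1$ coordinates. Put
\[
\Phi(s)=(\rho\gamma(t_1),\dots,\rho\gamma(t_k))\in\R^n .
\]
A finite set $S_r$ of parameters is \emph{admissible} if
\begin{itemize}
\item[(a)] $r\Phi(s)\in\Z^n$ for every $s\in S_r$;
\item[(b)] $|\sin(t_i-t_j)|\ge1/r$ for every $s\in S_r$ and $i\ne j$;
\item[(c)] each map $\pi_i\circ\Phi$ is at most two-to-one on $S_r$.
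\end{itemize}
Observe that (a) and (b) force $\rho\ge c/r$. By Lemma \ref{geo}, the Jacobian of $\pi_i\circ\Phi$ in the variables other than $t_i$ is then at least $cr^{-6}$ in modulus on $S_r$.

\begin{lemma}\label{red}
There is an admissible set $S_r$ such that the sum in Theorem \ref{T3} is at most $C(|S_r|+r^{n-3})$.
\end{lemma}

\begin{proof}
Call a set of integer points on $\Gamma$ singular if the normals at two of its points violate (b). The parameters of singular sets of $k-1$ points are covered by $O(r^{n-3})$ cubes of side $1/r$. Each cube yields $O(1)$ integer vectors, and by Lemma \ref{geo} each vector comes from at most two parameters. So there are $O(r^{n-3})$ such sets in all.

Take a curve with $m\ge k$ integer points, and let $\sigma$ be the number of its singular $(k-1)$-sets. Choose a maximal family of nonsingular $k$-sets on it, no two of which share $k-1$ points, and let $f$ be the size of this family. Every $k$-set contains a $(k-1)$-set which is singular or lies in a member of the family. Hence $\binom mk\le(m-k+1)(\sigma+kf)$, that is
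\[
\binom m{k-1}\le k(\sigma+kf).
\]
Order each chosen set arbitrarily, and let $S_r$ consist of the parameters of all these sets, for all the curves. Property (c) follows from Lemma \ref{geo}.
\end{proof}

We must therefore count integer points on a dilated hypersurface in $\R^n$, and save a factor $r^{1/2}$ over the bound $r^{n-2}$ given by (c). The plan is as follows. If there are too many points, the hypersurface is algebraic up to an error smaller than any power of $r$. Hilbert's irreducibility theorem then shows that the fibres of the $\pi_i$ are irreducible. This happens only for parabolas when $k=3$ and for conics when $k=4$, and in these cases we count directly.

\begin{lemma}\label{known}
Let $B\ge1$, and count integer points with coordinates bounded by $B$.

\noindent(1) An absolutely irreducible affine variety over $\mathbb Q$ in $n$ variables, of dimension $d$ and degree $D$, has at most $C(n,D,\e)B^{d-1+1/D+\e}$ points.

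\noindent(2) A nonsingular integral quadratic form in four variables has at most $C(\e)B^{2+\e}$ zeros.

\noindent(3) Let $H\in\Z[a_1,\dots,a_m,y]$ be irreducible of total degree $D$, monic of degree at least two in $y$, with coefficients bounded by $A$. Then $H(a,\cdot)$ has a rational root for at most $C(m,D,\e)A^{\e}B^{m-1/2+\e}$ points $a$.

\noindent(4) If $Q$ is a positive integer, at most $C(\e)(BQ)^{\e}$ positive integers up to $B$ have all their prime factors dividing $Q$.
\end{lemma}

\begin{proof}
Part (1) is proved in \cite{Pi}, and (2) follows from \cite[Theorem 2]{HB}. By \cite[Theorem 6.1]{CD}, a polynomial as in (3) becomes reducible for at most $C(m,D,\e)A^\e B^{1/2+\e}$ integer values $|a_1|\le B$. Specializing one variable at a time gives (3). The number in (4) is at most $B^\e\prod_{p\mid Q}(1-p^{-\e})^{-1}$.
\end{proof}

From here to the end of the proof of Theorem \ref{T3} we assume that it is false. Then there are $\e>0$, a sequence of values $r\to\infty$, and admissible sets with $|S_r|\ge r^{\theta+2\e}$. Let $\eta=\e/2n$. Passing to subsets, we may assume that $S_r$ lies in a cube of side $r^{-2\eta}$ containing a point $s^0_r$, and that
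\begin{equation}\label{many}
|S_r|\ge r^{\theta+\e}.
\end{equation}
Fix a nonprincipal ultrafilter on the sequence. Limits, the symbol $o(1)$ and the words ``almost all $r$'' refer to it. A family of subsets of the $S_r$ is \emph{negligible} if their cardinalities are at most $r^{\theta+o(1)}$.

A complex function $x(r)$ is \emph{moderate} if $|x(r)|\le r^A$ for some $A$ and almost all $r$. Put
\[
\|x\|=\lim|x(r)|^{1/\log r}.
\]
The moderate functions, modulo those with $\|x\|=0$, form a field with a nonarchimedean absolute value, and $\|r\|=e$. Let $\K$ be the completion of its algebraic closure. Let $\LL$ be the subfield generated by the moderate integer valued functions.

An integer valued function with $\|x\|<1$ vanishes for almost all $r$. Hence a constructible condition over $\mathbb Q$ holds for given elements of $\LL$ if and only if it holds for their values at almost all $r$. A variety $Y$ over $\LL$ thus gives varieties $Y_r$ over $\mathbb Q$, defined by integer polynomials with bounded degrees and moderate coefficients. Dimension, degree and absolute irreducibility pass from $Y$ to almost all $Y_r$.

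Let $\T=\K\langle\tau_1,\dots,\tau_{n-1}\rangle$ be the Tate algebra of power series whose coefficients tend to zero, normed by the largest coefficient. It is a Noetherian factorial ring of dimension $n-1$, and its ideals are closed \cite[Chapter 2]{Bo}. Substitute $s=s^0_r+r^{-\eta}\tau$. The Taylor series at $s_r^0$ of a fixed smooth function then becomes an element of $\T$ of norm at most one, since its coefficients of order $j$ have norm at most $e^{-\eta j}$. We denote the function and the series by the same letter, and we put $\Psi=r\Phi\in\T^n$.

A choice of one point in each $S_r$ defines a point $\tau\in\K^{n-1}$ with $\|\tau\|\le e^{-\eta}$. Let $S$ be the set of these points. In the same way, subsets $S_r'\subset S_r$ define $S'\subset S$. By Taylor's formula, the value of the series at $\tau$ is the class of the values of the function at the chosen points. In particular $\Psi(S)\subset\LL^n$, and the Jacobians of the maps $\pi_i\circ\Psi$ vanish nowhere on $S$. It follows that $\Psi$ is an immersion at every point of $S$.

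The Zariski closure of a subset of $\Psi(S)$ is defined over $\LL$. Moreover, if $\Psi(S')$ lies in a variety $Y$ over $\LL$, then $r\Phi(S_r')\subset Y_r$ for almost all $r$. Otherwise one could choose an exceptional point for almost every $r$.

\begin{lemma}\label{det}
Let $E\subset S$, and assume that the ideal $\mathfrak p$ of the series which vanish on $E$ is prime. Then the Zariski closure of $\Psi(E)$ is irreducible, of dimension at most $d=\dim\T/\mathfrak p$.
\end{lemma}

\begin{proof}
The ideal of $\Psi(E)$ is the preimage of $\mathfrak p$, so it is prime. If $d=0$, then $E$ is a point. Let $d\ge1$. By Noether normalization \cite[Section 2.2]{Bo}, there are $\xi_1,\dots,\xi_d$ and $g_1,\dots,g_m$ in $\T$, of norm at most one, such that the $g_j$ generate $\T/\mathfrak p$ as a module over $\K\langle\xi\rangle$. Subtracting constants, we may assume that $\xi$ vanishes at a point of $E$. Then $\|\xi\|\le e^{-\eta}$ on $E$. By the open mapping theorem, every $f\in\T$ of norm at most one agrees on $E$ with a series
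\[
\sum_{\alpha,j}c_{\alpha,j}\,\xi^\alpha g_j,\qquad\|c_{\alpha,j}\|\le C .
\]

Choose $d+1$ coordinates. Let $P_1,\dots,P_N$ be the monomials of degree at most $D$ in these coordinates, so that $N\asymp D^{d+1}$. Take $\tau^1,\dots,\tau^N\in E$, and expand $\det P_i(\Phi(\tau^l))$ by means of the above series. A nonzero term involves $N$ different pairs $(\alpha,j)$, and for these $\sum|\alpha|\ge cN^{1+1/d}$ when $N$ is large. Therefore
\[
\big\|\det P_i(\Psi(\tau^l))\big\|\le C^N\exp\big(DN-c\eta N^{1+1/d}\big).
\]
For large $D$ this is less than one. The determinant is integer valued, so it vanishes. Hence any $d+1$ coordinates satisfy a nontrivial polynomial equation on $\Psi(E)$.
\end{proof}

\begin{lemma}\label{few}
If a nonzero element of $\T$ vanishes on $S'$, then the family $S_r'$ is negligible.
\end{lemma}

\begin{proof}
The ideal of $S'$ is a finite irredundant intersection of nonzero primes. Accordingly, $S'$ is a finite union of sets $E$ whose ideals are these primes. By Lemma \ref{det}, the closure of each $\Psi(E)$ has dimension at most $n-2$. By Lemma \ref{known}(1), it suffices to show that it is not an affine subspace of dimension $n-2$.

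Suppose that it is the subspace $\ell_1=\ell_2=0$. Then the prime of $E$ has height one, so it is generated by some $\varphi$, and $\ell_j\circ\Psi=\varphi h_j$. Consider the covector
\[
\omega=h_2\,d\ell_1-h_1\,d\ell_2 .
\]
Its pullback by $\Psi$ is divisible by $\varphi$. Write $\omega=(\omega_1,\dots,\omega_k)$, where $\omega_i$ acts on $p_i$ and $\sum\omega_i=0$. The coefficient of $dt_i$ shows that $\varphi$ divides $\rho R(t_i)\,\omega_i\cdot\nu'(t_i)$.

Fix a point of $E$. There $(h_1,h_2)\ne0$, because $\Psi$ is an immersion, and so $\omega\neq0$. Moreover every $\omega_i$ is nonzero. Otherwise $\omega$ would factor through $\pi_i$, and the Jacobian of $\pi_i\circ\Psi$ would vanish. Since $\omega_i\cdot\nu'(t_i)=0$, we get $\omega_i\cdot\nu(t_i)\ne0$.

Let $X$ be a tangent vector at this point, with $X\varphi=0$ and $h_1Xh_2=h_2Xh_1$. Then $X\omega$ is a multiple of $\omega$, and
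\[
0=X\big(\omega_i\cdot\nu'(t_i)\big)=-\big(\omega_i\cdot\nu(t_i)\big)Xt_i .
\]
So two linear conditions on $X$ imply the $k\ge3$ independent conditions $Xt_i=0$. This is impossible.
\end{proof}

By \eqref{many} and Lemma \ref{few}, the ideal of $S$ is zero. By Lemma \ref{det}, and since $\Psi$ is an immersion on $S$, the closure $Y$ of $\Psi(S)$ is an absolutely irreducible hypersurface over $\LL$. A polynomial $V$ vanishes on $Y$ if and only if $V\circ\Psi=0$. Hence
\begin{equation}\label{sub}
\text{a proper subvariety of $Y$ over $\LL$ contains a negligible part of the points.}
\end{equation}

\begin{lemma}\label{fib}
For each $i$, the general fibre of $\pi_i$ on $Y$ is an irreducible curve.
\end{lemma}

\begin{proof}
Let $a$ denote the $n-2$ coordinates of $\pi_i$. They are algebraically independent on $Y$. If the statement fails, the function field $\LL(Y)$ contains an element $y=U/V$ which is algebraic over $\LL(a)$ and does not belong to it. After multiplying $y$ by a polynomial in $a$, its minimal polynomial $H(a,y)$ is monic in $y$, with moderate integer coefficients. It is absolutely irreducible, because $\LL$ is algebraically closed in $\LL(Y)$. So $H_r$ is irreducible for almost all $r$.

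By \eqref{sub}, the points with $V=0$ are negligible. At each of the other points $H_r(a,\cdot)$ has a rational root. By Lemma \ref{known}(3) and property (c), there are at most $r^{n-5/2+o(1)}$ of them. This contradicts \eqref{many}.
\end{proof}

Let $c_i$ be the Zariski closure in $\K^2$ of the arc given by the series $r\gamma(t_i)$. It is an irreducible curve. Indeed, fixing general values of the parameters other than $t_i$ in the equation of $Y$ gives a nonzero polynomial which vanishes on the arc. It is not a line, since the curvature is not zero. The product of the arcs is Zariski dense in the product of the curves. So $Y$ contains all the tuples $(\rho P_1,\dots,\rho P_k)$ with $P_i\in c_i$, where $\rho=1$ if $k=3$ and $\rho$ is arbitrary if $k=4$.

\begin{lemma}\label{class}
If $k=3$, the curves $c_i$ are translates of one parabola. If $k=4$, they all coincide with one conic.
\end{lemma}

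\begin{proof}
Only the algebraic facts just stated and Lemma \ref{fib} will be used. By the Lefschetz principle we may work over $\mathbb C$. Consider the map
\[
\pi(P_1,\dots,P_{k-1},\rho)=\rho\,(P_2-P_1,\dots,P_{k-1}-P_1),
\]
with $P_i$ on the normalization of $c_i$ and $\rho\ne0$. We claim that \emph{every critical point of $\pi$ lies on a curve on which $\pi$ is constant.}

Otherwise $\pi$ is finite near the critical point, with local degree at least two. Then there are general values with two preimages arbitrarily close to it. These give two different maps $p\mapsto\rho(p-P_1)$, and by Lemma \ref{fib} both send $c_k$ onto the same fibre. So $c_k$ is preserved by homotheties or translations arbitrarily close to the identity and different from it. Its stabilizer is an algebraic group, so it has positive dimension. Then $c_k$ is a line, and the claim is proved.

\emph{The case $k=3$.} A pair $P_1,P_2$ with parallel tangents is critical. By the claim, $c_2=c_1+(P_2-P_1)$. Only one translation maps $c_1$ to $c_2$. Hence a general slope occurs only once on $c_2$, and so on $c_1$. We can therefore parametrize $c_1$ by the slope $u$, with rational functions $(x(u),y(u))$ such that $y'=ux'$. After a linear change of coordinates, $u=\infty$ is a pole of this parametrization.

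The only curve on which $\pi$ is constant is $u_1=u_2$. So the Jacobian $x'(u_1)x'(u_2)(u_1-u_2)$ has no other zeros, and $x'$ has no finite zero. If $x'$ had a finite pole, this would have order at least two. Then $x'=O(u^{-2})$ and $y'=O(u^{-1})$ at infinity, and the rational functions $x,y$ would be finite there. Hence $x'$ is constant and $c_1$ is a parabola. The same argument applies to $c_1$ and $c_3$.

\emph{The case $k=4$.} Write the curves locally as graphs, $P_j=(x_j,f_j(x_j))$. Suppose that the tangents at $P_1,P_2,P_3$ are distinct and pass through a point $O=(\xi,\zeta)$. The infinitesimal homothety with centre $O$ shows that this triple is critical. Along the curve given by the claim $\rho$ is not constant, since the tangents are not parallel. Use $-\log\rho$ as a parameter at its general points. Then $P_j-\dot P_j$ does not depend on $j$, so it is the common point $O$ of the tangents. Thus $\dot x_j=x_j-\xi$ and $\zeta=f_j-f_j'\,(x_j-\xi)$. Differentiating,
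\[
\dot\zeta=f_j'\,\dot\xi-f_j''\,(x_j-\xi)^2 .
\]
By continuity, at the original triple the three points
\begin{equation}\label{col}
\widehat P_j=\big(f_j'(x_j),\ f_j''(x_j)(x_j-\xi)^2\big)
\end{equation}
are collinear.

If the lemma is false, we can number the curves so that either $c_3$ differs from both $c_1$ and $c_2$, or $c_1=c_2=c_3$ is not a conic. The dual of each $c_j$ has degree at least two, and at least three if $c_j$ is not a conic. Hence through a general point $O_0\in c_3$ there passes a tangent to $c_1$ at a general point $P_1\neq O_0$. In the first case there also passes a different tangent to $c_2$, at a general point $P_2$. These lines differ from the tangent to $c_3$ at $O_0$, and they vary holomorphically when $O_0$ is moved. We may assume that none of the tangents is vertical.

Move $O_0$ vertically by a small amount $\delta$. From the new point $O$ there are two more tangents to $c_3$, at points $P_\pm$ with abscissas $\xi\pm c\sqrt\delta+O(\delta)$, where $c\ne0$. The points $\widehat P_1,\widehat P_+,\widehat P_-$ are collinear. In the second case this is \eqref{col}, and in the first case they all lie on the line through $\widehat P_1$ and $\widehat P_2$. The ordinates of $\widehat P_\pm$ are $O(\delta)$, while their abscissas differ by a quantity of order $\sqrt\delta$. So this line tends to the horizontal axis as $\delta\to0$. But $\widehat P_1$ tends to a point outside this axis, a contradiction.
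\end{proof}

\begin{lemma}\label{par}
If $k=3$, the family $S_r$ is negligible.
\end{lemma}

\begin{proof}
By Lemma \ref{class}, $Y$ is the irreducible cubic in $(a,b)$ with equation
\begin{equation}\label{cubic}
A\wedge B=\alpha\,\ell(A)\,\ell(B)\,\ell(B-A),\qquad A=a+a_0,\quad B=b+b_0 .
\end{equation}
Here $\alpha\ne0$, and the linear form $\ell$ vanishes on the axis of the parabola. The terms of degree three determine $\ell$ up to a factor, and $(-a_0,-b_0)$ is the only singular point. Since $Y$ is defined over $\LL$, these data can be taken in $\LL$. So for almost all $r$ our points satisfy \eqref{cubic}, with $\ell$ a primitive integer form of moderate length $L$, and with $\alpha,a_0,b_0$ moderate and rational, with a moderate common denominator $Q$.

On the parabola $P'\wedge P''=2\alpha\,\ell(P')^3$. With $P=r\gamma$ this reads $2\alpha rR\,\ell(\nu')^3=1$, and differentiation gives $3R\,\ell(\nu)=R'\ell(\nu')$. Hence $\|\ell(\nu')\|=\|L\|$, and
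\begin{equation}\label{size}
|\alpha|=r^{-1+o(1)}L^{-3}.
\end{equation}

By \eqref{sub}, we may assume that the right side of \eqref{cubic} is not zero. Complete $\ell$ to a basis $\ell,\ell^*$ of the integer linear forms, with determinant one. Write $\ell(A)=u\xi$ and $\ell(B)=v\xi$, with $u,v$ coprime integers and $\xi\in\Z[1/Q]$, and put $w=v-u$. Then
\begin{equation}\label{uvw}
u\,\ell^*(B)-v\,\ell^*(A)=\alpha uvw\,\xi^2 .
\end{equation}
Write $u=u_0u_1$, where $u_0>0$ is composed of primes dividing $Q$ and $u_1$ is coprime to $Q$. Factor $v$ and $w$ in the same way. By \eqref{uvw}, the numbers $u_1,v_1,w_1$ divide the integer vectors $QA$, $QB$, $Q(B-A)$ respectively.

At most $r^{3/2+o(1)}$ vectors $a$ occur with $|u_1|>\sqrt r$. Indeed, a nonzero value of the first coordinate of $QA$ leaves $r^{o(1)}$ choices for $u_1$, and then $O(\sqrt r)$ choices for the second coordinate. The value zero gives $O(r)$ vectors. By (c) and symmetry, we may now assume that $|u_1|,|v_1|,|w_1|\le\sqrt r$.

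By Lemma \ref{known}(4), at the cost of a factor $r^{o(1)}$ we may fix $u_0,v_0,w_0$ and a dyadic range $H\le\max(|u|,|v|)<2H$. Put $\lambda=u_0v_0w_0$. The pairs $(u,v)$ are primitive vectors in a lattice of determinant $\lambda$, so their number is $O(1+H^2/\lambda)$. It is also $O(r)$.

Each pair confines the points to a hyperplane $v\ell(A)=u\ell(B)$. If $\lambda>H^2$ there are $O(1)$ pairs, and it suffices to apply \eqref{sub} to the most populated hyperplane for each $r$. So let $\lambda\le H^2$.

Fix $(u,v)$ and a solution with $\xi=\xi_0$. Any other solution has $\xi=\xi_0+j$, with $j$ an integer and $|j|\le CrL/H$. The left side of \eqref{uvw} changes by an integer. By the form of the right side, this integer is divisible by $u_1v_1w_1$. Therefore
\[
\alpha\lambda\,j\,(j+2\xi_0)\in\Z .
\]
Write this as $j(\mu j+\mu')\equiv0 \pmod q$, with $\gcd(\mu,\mu',q)=1$. The modulus $q$ is moderate, and $q\ge|\alpha\lambda|^{-1}$. If $d=\gcd(j,q)$ is given, then $j$ lies in one class modulo $d$ and in one class modulo $q/d$. One of these moduli is at least $\sqrt q$. By \eqref{size}, there are thus at most $r^{o(1)}(1+\sqrt{r\lambda}/H)$ values of $\xi$.

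For a given $\xi$, the solutions differ by $(uz,vz)$, with $z$ an integer vector in the kernel of $\ell$. So there are $O(1+r/H)$ of them. Up to a factor $r^{o(1)}$, the total is
\[
\min\Big(\frac{H^2}{\lambda},r\Big)\Big(1+\frac{\sqrt{r\lambda}}H\Big)\Big(1+\frac rH\Big)\le4r^{3/2}.
\]
For the two mixed terms of the product we have used $\min(H^2/\lambda,r)\le H\sqrt{r/\lambda}$.
\end{proof}

\begin{lemma}\label{con}
If $k=4$, the family $S_r$ is negligible.
\end{lemma}

\begin{proof}
Write the four points as $0,a,b,c$. No three are collinear, so there is a primitive integer relation $m_2a+m_3b+m_4c=0$ in which $m_2,m_3,m_4$ and $m_1=-m_2-m_3-m_4$ are all nonzero. Observe that $m_4$ divides $a\wedge b$. By Lemma \ref{class}, there is a nonzero binary quadratic form $F$, the same for all the quadruples, such that
\[
m_2F(a)+m_3F(b)+m_4F(c)=0 .
\]
These conditions are linear in $F$, with coefficients in $\LL$. So we may take $F$ with moderate integer coefficients. We discard the $O(r^3)$ quadruples for which $F$ vanishes on the difference of two points.

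First consider the quadruples with $|m_4|>\sqrt r$, and fix $a$. Let $p^e$ be a prime power which divides $m_4$, with $p\nmid F(a)$. Then $p\nmid m_3$. With $j\equiv-m_2/m_3$ we have $b\equiv ja$ and $F(b)\equiv jF(a)$ modulo $p^e$. Hence $j\equiv0$ or $j\equiv1$. Therefore $|m_4|=d_0d_1d_2$ with pairwise coprime factors, where $d_0$ is composed of primes dividing $F(a)$, and
\[
d_0\mid a\wedge b,\qquad d_1\mid b,\qquad d_2\mid b-a .
\]
There are $O(r^{3/2})$ vectors $b$ with $d_1>\sqrt r$ or $d_2>\sqrt r$. For given $d_0,d_1,d_2$, the vector $b$ lies in a coset of $d_1d_2\Lambda$, where $\Lambda\subset\Z^2$ has index at least $d_0/\gcd(a)$. This leaves
\[
O\Big(\frac{r^2\gcd(a)}{d_0(d_1d_2)^2}+\frac r{d_1d_2}+1\Big)
\]
choices. We sum over the $r^{o(1)}$ values of $d_0$ and over $d_1,d_2\le\sqrt r$ with $d_0d_1d_2>\sqrt r$, and obtain $r^{3/2+o(1)}\gcd(a)$. The sum over $a$ is $r^{7/2+o(1)}$. By (c) and symmetry, we may now assume that all $|m_i|\le\sqrt r$.

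There are $O(r^{3/2})$ such vectors $m$. Eliminating $c$ gives
\[
m_4\big(m_2F(a)+m_3F(b)\big)+F(m_2a+m_3b)=0 .
\]
The left side is the tensor product of $F$ with a binary form of determinant $-m_1m_2m_3m_4\ne0$. If $F$ is nonsingular, Lemma \ref{known}(2) gives $r^{2+o(1)}$ solutions for each $m$, as required.

Otherwise we may take $F=\ell^2$, with $\ell$ a primitive integer form of length $L$. Write $(\ell(a),\ell(b),\ell(c))=\xi u$, with $\xi\ge1$ an integer and $u=(u_2,u_3,u_4)$ primitive. The $u_i$ are distinct and nonzero, and $\sum m_iu_i=\sum m_iu_i^2=0$. So each of $m$ and $u$ determines the other up to $O(1)$ choices. In dyadic ranges $|m|\asymp T\le C\sqrt r$ and $|u|\asymp U$, there are thus $O(\min(T,U)^3)$ pairs.

For each pair, $\xi$ has $O(rL/U)$ values. For a given $\xi$, the solutions differ by $(y_2z,y_3z,y_4z)$, where $z$ is a primitive vector in the kernel of $\ell$, the $y_i$ are integers of size $O(r/L)$, and $\sum m_iy_i=0$. Finally $L\le CrU$, because $u_3a-u_2b$ is a nonzero multiple of $z$. Hence these ranges contribute at most a constant times
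\[
\min(T,U)^3\,\frac{rL}{U}\Big(\frac{r^2}{L^2T}+\frac rL+1\Big)\le C(r^3T+r^2T^3)\le Cr^{7/2}.
\]
There are $O(\log^2r)$ pairs of ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemmas \ref{par} and \ref{con} contradict \eqref{many}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $r$ is large. An integer point $p$ belongs to $J(r,x)$ if and only if $x\in r\Omega-p$. Let $m(x)$ be the number of curves $r\partial\Omega-p$ through $x$. All points $x$ are counted modulo $\Z^2$. By Lemma \ref{geo}(2),
\begin{equation}\label{pairs}
\sum_x\binom{m(x)}2=|\Omega-\Omega|r^2+O(r).
\end{equation}
For a configuration $J$, let $X_J$ be the closure of $\{x:J(r,x)=J\}$. It has diameter at most $2$. Indeed, if $|x-x'|>2$, then $(r\Omega-x)\setminus(r\Omega-x')$ contains a disc of radius one, and hence an integer point.

\emph{The upper bound.} Assign to each configuration $J$ a lowest point $x$ of $X_J$. This point lies on $m=m(x)\ge1$ curves, which divide a neighbourhood of it into $2m$ sectors. Since $\Omega$ is closed, the configurations which occur near $x$ are those of the sectors and $J(r,x)$ itself. There are only two points at which one of the curves is horizontal, and they account for $O(r)$ configurations.

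At any other point, all but $m-1$ sectors contain points lower than $x$. So at most $m$ configurations are assigned to $x$. If the normals of the curves at $x$ lie in an open half-plane, then $J(r,x)$ is the configuration of a sector, and the bound improves to $m-1$. These bounds are at most $\binom m2$, except at $O(r)$ points with $m=2$ and opposite normals. The upper bound follows from \eqref{pairs}.

\emph{The lower bound.} Call $x$ regular if $m(x)=2$, and if the two tangents and the horizontal line make angles at least $r^{-1/2}$ with each other. The parameters $(t_1,t_2)$ which violate the condition on the angles are covered by $O(r^{3/2})$ squares of side $1/r$. By \eqref{pairs} and Theorem \ref{T3}(1), the number of regular points is
\[
|\Omega-\Omega|r^2+O(r^{3/2+\e}).
\]
At a regular point exactly one sector lies above $x$. Let $J$ be its configuration, and let $x'\ne x$ be a point of $X_J$. Then $|x'-x|\le2$, and $x'$ lies on the same closed side of each of the two curves as the sector. The curvatures are $O(1/r)$. So the direction of $x'-x$ is within $O(1/r)$ of the tangent cone of the sector, and $x'$ is higher than $x$. Thus $x$ is the unique lowest point of $X_J$, and different regular points give different configurations. This proves (1).

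\emph{Sharpness.} Suppose that three of the normals at $x$ lie in an open half-plane. Then the number of configurations assigned to $x$ is at most $\frac23\binom m2$, apart from the two exceptional points: it is at most $2$ if $m=3$, and at most $m$ if $m\ge4$. It remains to show that these points contribute at least $cr^{3/2}$ to \eqref{pairs}.

Let $r=q^2$, let $h$ be a multiple of $q$ with $0<h\le r/4$, and let $j$ be an integer with $0\le j\le h$. Put $y=jr/2h$. The points of the parabolic arc of $r\partial\Omega$ with abscissas $y-h$, $y$, $y+h$ have consecutive differences
\[
(h,\ j-h^2/r),\qquad(h,\ j+h^2/r).
\]
These are integer vectors, and they determine $(h,j)$. There are at least $cr^{3/2}$ pairs $(h,j)$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{HZ}, only a lower bound is needed. Define $r$ by $|\Omega|r^2=N-C\sqrt N$, with $C$ so large that every homothetic copy of $\Omega$ with ratio at most $r$ contains at most $N$ integer points. The boundary of the image in Lemma \ref{geo}(3) is covered by finitely many Lipschitz images of three dimensional cubes. So, modulo translations, the number of integer triangles inscribed in such copies is
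\[
|\Omega|^2r^4+O(r^3)=N^2+O(N^{3/2}).
\]
Discard the triangles whose curve $\Gamma$ contains a fourth integer point, and those with two parallel tangents at the vertices. By Theorem \ref{T3}(2) and the proof of Lemma \ref{red}, their number is $O(N^{7/4+\e})$.

The vertices of a remaining triangle divide $\Gamma$ into three arcs. Let $J$ be the set of the integer points on or inside $\Gamma$. If one of the arcs has total curvature greater than $\pi$, remove the opposite vertex from $J$. Since the determinant $\Delta$ in Lemma \ref{geo} is not zero, a small change of the translation and of the ratio moves $\Gamma$ independently across the three vertices. So $J$ is a configuration, with at least two and at most $N$ points.

We claim that $J$ determines $\Gamma$, and hence the triangle. Suppose that it also arises from another curve $\Gamma'$, whose ratio is not larger. Let $\Omega'$ be the body bounded by $\Gamma'$. Then $J\subset\Omega'$, and $J$ contains all the integer points interior to $\Omega'$. In particular $\Omega'$ contains two points of $\Gamma$, but it cannot contain all of $\Gamma$. By Lemma \ref{geo}(1), the set $\Gamma\cap\Omega'$ is an arc, and only its endpoints lie on $\Gamma'$. The total curvature of this arc is at most $\pi$, since otherwise $\Omega'$ would be wider than $\Gamma$ in some direction.

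If no vertex was removed, this arc contains all three vertices, and so its total curvature exceeds $\pi$. If a vertex was removed, the arc contains the other two, and so it contains the removed vertex in its interior. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By \eqref{HZ}, the numbers $2N-1-L(N)$ are nonnegative. By Theorem \ref{T2}, their sum over $N\le X$ is $O(X^{7/4+\e})$. Apply Markov's inequality on each dyadic interval.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The proof uses derivatives of $\partial\Omega$ of all orders, and it gives no explicit constants. We do not know whether $K(r)\sim|\Omega-\Omega|r^2$ for every oval of class $C^2$ or $C^3$.
\end{remark}

\begin{remark}
The exponent $3/2$ arises at three separate steps: from quadric surfaces in Lemma \ref{few}, from double covers in Lemma \ref{fib}, and from parabolas in Lemma \ref{par}. A better error term for ovals without parabolic arcs would require improving the first two as well.
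\end{remark}

\begin{remark}
We do not claim that the exponent $7/4$ in Theorem \ref{T2} is sharp. The case of the circle \cite{HK} suggests $3/2$. Corollary \ref{C} allows exceptional values of $N$, so it does not give $L(N)\sim2N$ along all the integers, which is expected for the circle in \cite{HZ2}.
\end{remark}

\end{document}
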